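\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ii}{\mathfrak i}
\newcommand{\jj}{\mathfrak j}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\OO}{\mathcal O}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the classification of\\ simple multigerms of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Kolgushkin--Sadykov classification of stably
simple reducible curve singularities. One dimension count and one structure
lemma show that, in total multiplicity at least five, such a singularity is
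determined by its multiplicities and its conductor. The remaining cases are
settled by explicit substitutions. No complete transversals or determinacy
estimates are used. We correct one exponent in the list and remove its
repetitions.
\end{abstract}

\section{Introduction}

Simple irreducible curves were classified by J.~W.~Bruce and T.~J.~Gaffney
in the plane~\cite{BG}, by C.~G.~Gibson and C.~A.~Hobbs in
$3$-space~\cite{GH}, and by V.~I.~Arnold in all dimensions~\cite{Arn}. The
reducible case is due to P.~A.~Kolgushkin and R.~R.~Sadykov~\cite{KS}. They
work jet by jet with the complete transversals of~\cite{BKdP}, and need
eleven lemmas on non-simple jets and more than twenty on normal forms.
Later M.~Zhitomirskii~\cite{Zh} and J.~Stevens~\cite{St} treated a stricter
notion of simplicity, which gives a much shorter list. We know of no earlier
proof of the theorem of~\cite{KS} other than the original one.

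\begin{definition}
A \emph{multigerm} $F=(f_1,\dots,f_r)$ consists of $r\ge2$ analytic germs
$f_i:(\C,0)\to(\C^n,0)$, its \emph{components}, whose images meet pairwise
only at $0$. The group $A$ acts on multigerms by a coordinate change in the
target and a \emph{right change}, that is, a change of each parameter $t_i$.
We call two multigerms \emph{equivalent} if they fall into one $A$-orbit
after adding zero coordinates and permuting components.
\end{definition}

\begin{definition}
$F$ is \emph{simple} if some neighbourhood of it, given by an open set of
finite jets, meets finitely many $A$-orbits. It is \emph{stably simple} if
this stays true after adding any number of zero coordinates.
\end{definition}

Our proof studies the algebra of functions on the curve. In
Section~\ref{methods} we derive two rank conditions from simplicity. In total
multiplicity at least five they force a number called the defect to be $0$ or
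$1$. The main new step, Lemma~\ref{structure}, classifies all multigerms of
defect at most one, simple or not. This leaves total multiplicities three and
four, which occupy Part~II. There the long series in parts 1.2, 1.3 and 4.2 of
the list turn out to be three normal forms for a pair of nested modules of
rank two. The invariants that separate the normal forms, and the simplicity
of these forms, come out of the same arguments.

Several ingredients are borrowed. The description of curves by subalgebras is
classical; see \cite{Is} and \cite[Section~5]{Arn}. Grassmannians of
subalgebras, as in Lemma~\ref{first}, were used by D.~Mumford~\cite{Mu}.
Particular cases of that lemma and the three non-simple families behind
Lemma~\ref{second} are in~\cite{KS}. Lemma~\ref{structure} ends with an open
orbit argument in the spirit of Mather's lemma. The removal of terms by
substitution and the use of orders of differential forms go back to
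S.~Ebey~\cite{Eb} and O.~Zariski~\cite{Za}. Gluing curves along a tangent
vector, and deducing simplicity from the completeness of a list, both appear
in~\cite{St}. We use no result of these papers, only textbook facts of local
algebra and of algebraic group actions.

\section{Statement of the classification}

We keep the numbering of~\cite{KS}. The coordinate axes of $\C^n$ form the
multigerm $G_n$, and $t^m\times k$ stands for $k$ coordinates equal to $t^m$.
Missing coordinates are zero. Parameters are positive integers unless the
value $0$ is allowed explicitly. A dagger marks an amendment, explained after
the list.

\begin{theorem}
A multigerm is stably simple if and only if it is equivalent to an entry of
the list below. No two entries are equivalent.
\end{theorem}

{\footnotesize
\begin{center}\normalsize\bf 1. The line $(t,0)$ and a second component\end{center}
\noindent{\bf 1.1}\qquad $1.\ (0,t)\qquad 2.^\dagger\ (t,t^k),\ k>1$

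\smallskip\noindent{\bf 1.2}
$$\begin{array}{ll}
1.\ (t^2,t^{2m+1}) & 2.\ (t^2,t^{2m+1}+t^{2n}),\ m<n<2m\\
3.\ (t^2,t^{2m+1},t^{2n}),\ m<n\le2m & 4.\ (t^2,t^{2m+1}+t^{2n},t^{2s}),\ m<n<s\le2m\\
5.^\dagger\ (t^2,t^{2n}+t^{2m+1}),\ 1<n\le m & 6.^\dagger\ (t^2,t^{2n},t^{2m+1}),\ 1<n\le m\\
7.\ (t^2,t^{2n}+t^{2m+1},t^{2s+1}),\ n\le m<s<m+n &
8.\ (t^{2m+1},t^2)\qquad 9.\ (0,t^2,t^{2m+1})
\end{array}$$
{\bf 1.3}
$$\begin{array}{ll}
1.\ (t^{3m+1},t^3) & 2.\ (t^{3m+1},t^3,t^{3n+2}),\ m\le n\le2m\\
3.\ (t^{3m+1}+t^{3n+2},t^3),\ m\le n<2m & 4.\ (t^{3m+1}+t^{3n+2},t^3,t^{3l+2}),\ m\le n<l\le2m\\
5.\ (t^{3m+2},t^3) & 6.\ (t^{3m+2},t^3,t^{3n+1}),\ m<n\le2m+1\\
7.\ (t^{3m+2}+t^{3n+1},t^3),\ m<n\le2m & 8.^\dagger\ (t^{3m+2}+t^{3n+1},t^3,t^{3l+1}),\ m<n<l\le2m+1\\
9.\ (0,t^3,t^{3m+1}) & 10.\ (t^{3n+2},t^3,t^{3m+1}),\ m\le n<2m\\
\multicolumn{2}{l}{11.\ (t^{3l+2},t^3,t^{3m+1}+t^{3n+2}),\ m\le n\le l<2m,\ n\ne2m-1}\\
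12.\ (0,t^3,t^{3m+2}) & \\
\multicolumn{2}{l}{13.\ (t^{3l+1},t^3,t^{3m+2}+t^{3n+1}),\ m<n\le l\le2m,\ n\ne2m}\\
14.\ (t^{3n+1},t^3,t^{3m+2}),\ m<n\le2m & 15.\ (0,t^3,t^{3m+1},t^{3n+2}),\ m\le n<2m\\
16.\ (0,t^3,t^{3m+1}+t^{3n+2}),\ m\le n<2m-1 & 17.\ (0,t^3,t^{3m+1}+t^{3n+2},t^{3l+2}),\ m\le n<l<2m\\
18.\ (0,t^3,t^{3m+2},t^{3n+1}),\ m<n\le2m & 19.\ (0,t^3,t^{3m+2}+t^{3n+1}),\ m<n<2m\\
\multicolumn{2}{l}{20.\ (0,t^3,t^{3m+2}+t^{3n+1},t^{3l+1}),\ m<n<l\le2m}
\end{array}$$
{\bf 1.4}
$$\begin{array}{llll}
1.\ (t^3,t^4) & 2.\ (t^3,t^4,t^5) & 3.\ (t^3,t^4,t^5,t^6) & 4.\ (t^3,t^4+t^6)\\
5.\ (t^3,t^4+t^6,t^9) & 6.\ (t^3,t^4,t^6) & 7.\ (t^3,t^4,t^9) & 8.\ (t^3,t^5,t^6)\\
9.\ (t^3,t^5,t^6+t^7) & 10.\ (t^3,t^5,t^6,t^7) & 11.\ (t^3,t^5+t^6,t^7) & 12.\ (t^3,t^5+t^6,t^7,t^9)\\
13.\ (t^3,t^5+t^6,t^9) & 14.\ (t^3,t^5,t^7) & 15.\ (t^3,t^5,t^7,t^9) & 16.\ (t^3,t^5,t^9)\\
17.\ (t^3,t^5+t^6,t^{12}) & 18.\ (t^3,t^5+t^6) & 19.\ (t^3,t^5) & 20.\ (t^3,t^5,t^{12})\\
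21.\ (t^3,t^5+t^9) & 22.\ (t^3,t^5+t^9,t^{12}) & 23.\ (t^3,t^6,t^7,t^8)
\end{array}$$
{\bf 1.5}
$$\begin{array}{llll}
1.\ (t^5,t^4,t^6,t^7) & 2.\ (t^6,t^4,t^5,t^7) & 3.\ (0,t^4,t^5,t^7) & 4.\ (0,t^4,t^5,t^6)\\
5.\ (0,t^4,t^5,t^6,t^7) & 6.\ (t^7,t^4,t^5,t^6) & 7.\ (0,t^4,t^6,t^7,t^9) & 8.\ (0,t^4,t^6,t^7)\\
9.\ (t^9,t^4,t^6,t^7) & 10.\ (t^4,t^5,t^6,t^7) & 11.\ (t^4,t^5,t^6,t^7,t^8)
\end{array}$$
{\bf 1.6}
$$\begin{array}{lll}
1.\ (t^9,t^5,t^6,t^7,t^8) & 2.\ (0,t^5,t^6,t^7,t^8) & 3.\ (0,t^5,t^6,t^7,t^8,t^9)\\
4.\ (t^8,t^5,t^6,t^7,t^9) & 5.\ (0,t^5,t^6,t^7,t^9)
\end{array}$$

\begin{center}\normalsize\bf 2. Two singular components\end{center}
\noindent{\bf 2.1} The curve $(t^2,t^{2m+1})$ and one of the following, with $m\le n$:
$$\begin{array}{lll}
1.\ (t^{2n+1},t^2) & 2.\ (t^{2n+1},t^2,t^{2n+3}) & 3.\ (0,t^2,t^{2n+1})\\
4.^\dagger\ (t^{2n+1},0,t^2),\ m<n & 5.\ (0,t^{2n+1},t^2) & 6.\ (0,0,t^2,t^{2n+1})
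\end{array}$$
{\bf 2.2} The cusp $(t^2,t^3)$ and one of the following:
$$\begin{array}{llll}
1.\ (t^2,0,t^3,t^4) & 2.\ (t^2,0,t^3) & 3.\ (0,0,t^3,t^4,t^5) & 4.\ (0,t^5,t^3,t^4)\\
5.\ (t^5,0,t^3,t^4) & 6.\ (0,0,t^3,t^4) & 7.\ (0,t^4,t^3,t^5) & 8.\ (t^4,0,t^3,t^5)\\
9.\ (0,0,t^3,t^5,t^7) & 10.\ (0,t^7,t^3,t^5) & 11.\ (t^7,0,t^3,t^5) & 12.\ (0,0,t^3,t^5)
\end{array}$$

\begin{center}\normalsize\bf 3. Three or more components, all regular\end{center}
$$\begin{array}{ll}
1.^\dagger\ G_n,\ n>2 & 2.\ G_n,\ (t\times k),\ 1<k\le n\\
3.\ G_n,\ (t,t^m\times k),\ k<n,\ m>1 & 4.^\dagger\ G_n,\ (t,0\times(n-1),t^m),\ m>1,\ n>1\\
5.\ (t_1,0,0),\ (t_2,t_2^2,0),\ (t_3,0,t_3^2)
\end{array}$$

\begin{center}\normalsize\bf 4. Three or more components, one singular\end{center}
\noindent{\bf 4.1} $G_n$, $n\ge2$, and one of the following:
$$\begin{array}{ll}
1.\ (0\times n,t^2,t^{2m+1}) & 2.\ (t^{2m+1}\times k,0\times(n-k),t^2),\ 1\le k\le n\\
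3.\ (t^2\times k,0\times(n-k),t^3),\ 1<k\le n & 4.^\dagger\ (t^2,0\times(n-1),t^3,t^4),\ n>2\\
5.^\dagger\ (t^2,t^4\times k,0\times(n-k-1),t^3),\ 0\le k<n,\ n>2 & 6.\ (0\times n,t^3,t^4,t^5)\\
7.\ (t^5\times k,0\times(n-k),t^3,t^4),\ 0\le k\le n & 8.\ (t^4\times k,0\times(n-k),t^3,t^5),\ 0\le k\le n\\
9.\ (0\times n,t^3,t^5,t^7) & 10.\ (t^7\times k,0\times(n-k),t^3,t^5),\ 1\le k\le n
\end{array}$$
{\bf 4.2} $G_2$ and one of the following:
$$\begin{array}{ll}
1.\ (t^2,t^2,t^{2m+1}),\ m>1 & 2.\ (t^2,t^2+t^{2m+1},t^{2m+3})\\
3.\ (t^2,t^2+t^{2m+1}) & 4.\ (t^2,0,t^{2m+1},t^{2n}),\ m<n\le2m\\
5.\ (t^2,t^{2n},t^{2m+1}+t^{2n}),\ m<n<2m & 6.\ (t^2,t^{2n},t^{2m+1}),\ m<n\le2m\\
7.\ (t^2,0,t^{2m+1}+t^{2n},t^{2l}),\ m<n<l\le2m & 8.\ (t^2,t^{2l},t^{2m+1}+t^{2n}),\ m<n<l\le2m\\
9.\ (t^2,0,t^{2m+1}+t^{2n}),\ m<n<2m & 10.\ (t^2,0,t^{2m+1})\\
11.\ (t^2,t^{2m+1},t^{2n}),\ m<n\le2m+1 & 12.\ (t^2,t^{2m+1}+t^{2n},t^{2l}),\ m<n<l\le2m+1\\
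13.\ (t^2,t^{2m+1}+t^{2n}),\ m<n\le2m & 14.\ (t^2,t^{2m+1})\\
15.\ (t^2,0,t^{2m},t^{2n+1}),\ 1<m\le n & 16.^\dagger\ (t^2,t^{2n+1},t^{2m}),\ 1<m\le n\\
17.\ (t^2,0,t^{2m}+t^{2n+1},t^{2l+1}),\ m\le n<l<m+n & 18.^\dagger\ (t^2,t^{2l+1},t^{2m}+t^{2n+1}),\ 1<m\le n\le l<m+n\\
19.\ (t^2,0,t^{2m}+t^{2n+1}),\ 1<m\le n & 20.\ (t^2,t^{2m},t^{2n+1}),\ 1<m\le n\\
21.^\dagger\ (t^2,t^{2m}+t^{2n+1},t^{2l+1}),\ 1<m\le n<l\le m+n & 22.\ (t^2,t^{2m}+t^{2n+1}),\ 1<m\le n
\end{array}$$
{\bf 4.3} $G_2$ and one of the following:
$$\begin{array}{llll}
1.\ (t^3,t^3,t^4,t^5) & 2.\ (t^3,0,t^4,t^5,t^6) & 3.\ (t^3,t^6,t^4,t^5) & 4.\ (t^3,0,t^4,t^5)\\
5.\ (0,0,t^4,t^5,t^6,t^7) & 6.\ (t^7,t^7,t^4,t^5,t^6) & 7.\ (t^7,0,t^4,t^5,t^6) & 8.\ (0,0,t^4,t^5,t^6)\\
9.\ (t^6,t^6,t^4,t^5,t^7) & 10.\ (t^6,0,t^4,t^5,t^7) & 11.\ (0,0,t^4,t^5,t^7)
\end{array}$$
{\bf 4.4} The pair $(t_1,0),(t_2,t_2^2)$ and one of the following:
$$1.\ (0,0,t^2,t^{2m+1})\qquad 2.\ (0,t^{2m+1},t^2)\qquad 3.\ (t^{2m+1},0,t^2)$$

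\begin{center}\normalsize\bf 5. The line $(t,0,0,0)$, the cusp $(0,0,t^2,t^3)$ and a third component\end{center}
$$\begin{array}{lll}
1.\ (0,t^2,0,0,t^{2m+1}) & 2.\ (t^{2m+1},t^2,0,t^{2m+1}) & 3.\ (0,t^2,0,t^{2m+1})\\
4.\ (t^{2m+1},t^2,t^{2m+1},0) & 5.\ (0,t^2,t^{2m+1},0) & 6.\ (t^{2m+1},t^2,0,0)
\end{array}$$
}

\begin{remark}
Read literally, the statement in the arXiv version of~\cite{KS} needs two
repairs.

First, 1.3.8 is printed there with $t^{3l+2}$ in place of $t^{3l+1}$. With
that exponent the list misses $(t^5+t^7,t^3,t^{10})$, as the invariants of
Lemma~\ref{series} show.

Second, the other daggers exclude the irreducible $G_1$ and parameter values
that repeat other entries. The excluded values of 1.1.2 and 3.1 give 1.1.1;
those of 1.2.5--6 give 1.2.8--9; of 2.1.4 give 2.1.3; of 3.4 give 1.1.2; of
4.1.4--5 give 4.2.4, 4.2.6 and 4.2.10; of 4.2.16 and 4.2.18 give 4.1.2; and
of 4.2.21 give 4.2.2.
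\end{remark}

\section{The methods of classification}\label{methods}

Put $S=\C\{t_1\}\oplus\dots\oplus\C\{t_r\}$. For a vector $a$ of positive
integers write $t^a=(t_1^{a_1},\dots,t_r^{a_r})$ and $|a|=\sum a_i$. Vectors
are compared componentwise, and $1^n$ stands for $n$ ones. To a multigerm $F$
we attach
$$\mm=\{\varphi\circ F:\varphi(0)=0\}\subset S,\qquad
\rho(a)=\text{the dimension of the image of $\mm$ in }S/t^aS .$$
Being the rank of a matrix that depends continuously on a jet, $\rho(a)$ does
not drop under small perturbations.

If no component is constant, let $p=(p_1,\dots,p_r)$ be the vector of their
multiplicities. A generic linear function gives an element $u\in\mm$ of order
$p$, and after a right change $u=t^p$. Then $S$ is a free module of rank $|p|$
over $K=\C\{u\}$, and $\mm$ is a submodule of $uS$. By Nakayama's lemma,
\begin{equation}\label{nak}
t^aS\subset\mm+t^{a+p}S\quad\Longrightarrow\quad t^aS\subset\mm .
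\end{equation}

\begin{lemma}\label{dictionary}
{\rm(a)} Two multigerms in $\C^n$ lie in one $A$-orbit if and only if their
spaces $\mm$ differ by a right change.

{\rm(b)} If $F$ is stably simple, then $\mm$ has finite codimension in $S$.

{\rm(c)} If $\codim\mm$ is finite, it does not grow under small perturbations
of $F$.
\end{lemma}

\begin{proof}
(a) Choose coordinates of $F$ that give a basis of $\mm/\mm^2$. The others are
analytic functions of these and can be made zero. Two such bases differ by an
invertible analytic substitution. The converse is clear.

(b) Add the $2r$ coordinates $t_i^N,t_i^{N+1}$, each supported on one
component. The resulting multigerms have spaces $\mm$ of finite codimension
and tend to $F$ as $N\to\infty$. So these codimensions are bounded, and
therefore so is $\dim S/(\mm+t^{(N,\dots,N)}S)$. Hence no component is
constant, and the finitely generated $K$-module $S/\mm$ has finite length.

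(c) Let $\nu=\codim\mm$. For $F'$ near $F$ we have $p'\le p$ and
$\dim S/(\mm'+t^{(\nu+1)p}S)\le\nu$. So $M=S/\mm'$ satisfies
$\dim M/u'^{\,\nu+1}M\le\nu$, and Nakayama's lemma gives $\dim M\le\nu$.
\end{proof}

From now on $\codim\mm$ is finite. Then $\mm$ contains all high powers of each
$t_i$. By (c) the same holds for small perturbations, so these are again
multigerms. Call a vector $a$ \emph{large} if $|a|\ge5$ or $a=(1,1,1,1)$.

\begin{lemma}\label{first}
A stably simple multigerm satisfies
\begin{equation}\tag{I}
\rho(2a)\ge|a|-1\quad\text{for every large }a\le p .
\end{equation}
\end{lemma}

\begin{proof}
The space $W=t^aS/t^{2a}S$ has dimension $w=|a|$. Since $\mm^2\subset t^{2a}S$,
the image of $\mm$ in $W$ is spanned by the coordinates of $F$. Suppose that it
has codimension at least two. By adding small coordinates and then perturbing,
we obtain as images all points of an open subset of the Grassmannian of
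subspaces of codimension two. This set has dimension $2(w-2)$.

Right changes act on $W$ through their $a$-jets, which form a group of
dimension $w$. For $w\ge5$ we have $w<2(w-2)$. For $a=(1,1,1,1)$ the scalars
act trivially on subspaces, and $3<4$. So finitely many orbits cannot cover
the open set.
\end{proof}

\begin{lemma}\label{second}
Let $(a;b;c)$ be one of the triples
$$(1,1,1;\ 2,2,2;\ 3,3,3),\qquad(2,2;\ 3,3;\ 4,4),\qquad(1,3;\ 2,6;\ 3,9).$$
A stably simple multigerm, with its components in any order, satisfies
\begin{equation}\tag{II}
a\le p,\ \ \rho(b)\le1\quad\Longrightarrow\quad\rho(c)>|c-b| .
\end{equation}
\end{lemma}

We refer to the three cases as (II.1), (II.2), (II.3). The conclusion of (II)
amounts to $\rho(b)=1$ and $t^bS\subset\mm+t^cS$.

\begin{proof}
In all cases $2a\ge b$ and $c-b=b-a$. Put $W=t^bS/t^cS$ and suppose that (II)
fails. After a linear change, all coordinates but the first one, $x$, lie in
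$t^bS$, and together with $x^2$ they lie in a hyperplane $H\subset W$. If
$\rho(b)=0$, any hyperplane will do, and we take one containing $t^{2a}$.

We can keep this situation while replacing $x$ by $x+\varepsilon t^a$. If
$x^2\ne0$ in $W$, move $H$ and the other coordinates by a linear map of $W$
close to the identity. Suppose $x^2=0$ in $W$. In the first case this means
$\rho(b)=0$, and the new square is $\varepsilon^2t^{2a}\in H$. In the second
case the new square is also zero. In the third case $p\ge(2,5)$, which
contradicts (I) for the vector $(1,4)$.

So we may assume that $x=t^a$ and, after adding small coordinates, that the
image of $\mm$ in $S/t^cS$ is $\C x\oplus H$. Every nearby hyperplane through
$x^2$ arises in the same way from a nearby multigerm. These hyperplanes form a
family of dimension $1$, $1$, $2$ in the three cases.

A right change between two spaces $\C x\oplus H$ multiplies $x$ by a constant
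$\mu$ modulo $t^bS$. So it is
$t_i\mapsto\mu_it_i(1+O(t_i^{b_i-a_i}))$ with $\mu_i^{a_i}=\mu$, and it acts on
$W$ as $t_i\mapsto\mu_it_i$. These maps form a group of dimension one. In the
first two cases its identity component acts on $W$ by scalars. Thus the orbits
have dimension at most $0$, $0$, $1$, and there are infinitely many of them.
\end{proof}

\begin{definition}
$F$ is \emph{admissible} if $\codim\mm$ is finite and (I), (II) hold. The
\emph{defect} of $F$ is $d=|p|-\rho(2p)$. It is the minimal number of
generators of the $K$-module $uS/\mm$.
\end{definition}

Stably simple multigerms are admissible, so we classify the admissible ones.

\begin{lemma}\label{mult}
If $F$ is admissible and $p$ is large, then $d\le1$ and, up to order, $p$ is
one of
$$(1,4),\ (1,5),\ (2,3),\ (1,1,3),\ (1,1,4),\ (1,2,2),\quad\text{or}\quad
(1^n,q)\ \text{ with } n\ge3,\ q\le3 .$$
\end{lemma}

\begin{proof}
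Condition (I) with $a=p$ gives $d\le1$. Let $r\ge4$. Then (I) with $a=(1^r)$
allows at most one singular component, and (I) with $a=(1^{r-1},2)$ bounds its
multiplicity by $3$.

Let $r\le3$. If only one component is singular, apply (I) with $a=(1,4)$ or
$(1,1,3)$. Otherwise (II.2) gives $\rho(4,4)\ge3$ for $r=2$, and (II.1) gives
$\rho(3,3,3)\ge4$ for $r=3$. This forces $p=(2,3)$ or $p=(1,2,2)$.
\end{proof}

\part{Multigerms of defect at most one}

\section{Classification by the conductor}

Let $e_j$ be the largest exponent with $t_j^{e_j}\notin\mm$. Then
$\bigoplus t_j^{e_j+1}\C\{t_j\}$ is the conductor, the largest ideal of $S$
contained in $\mm$. So $e=(e_1,\dots,e_r)$ is an invariant. If $d=0$, then
$\mm=t^pS$ by \eqref{nak}, and $e_j=p_j-1$ for all $j$; conversely these
values of $e_j$ imply $d=0$. If $d=1$, let $\ell$ be a linear equation of the
image of $\mm$ in $t^pS/t^{2p}S$. Call a component \emph{special} if
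$e_j\ge2p_j$.

\begin{lemma}\label{structure}
A multigerm with $d\le1$ is determined up to equivalence by $p$ and $e$. If
$d=1$, one of the following holds.
\begin{enumerate}
\item[\rm(i)] No component is special, and $\mm$ is the kernel of $\ell$ in
$t^pS$.
\item[\rm(ii)] One component $j$ is special, $p_j\ge2$, $e_j=kp_j+1$, and
$\ell$ is the coefficient of $t_j^{p_j+1}$.
\item[\rm(iii)] Two components $i,j$ are special, $e_i=kp_i$, $e_j=kp_j$, and
$\ell$ is the difference of the coefficients of $t_i^{p_i}$ and $t_j^{p_j}$.
\end{enumerate}
Here $u=t^p$ and $k\ge2$. Moreover $k=2$ unless the special components have
total multiplicity two.
\end{lemma}

\begin{proof}
Let $d=1$ and $N=u^{-1}\mm$. Then $S/N\cong K/(u^k)$ for some $k\ge1$. Put
$$B=N+u^{k-1}S=\{f\in S: uf\in N\}.$$
The inclusion $\mm^2\subset\mm$ says that $N^2\subset B$. So $B$ is a ring
containing $K$, and $\mm$ is a hyperplane in $uB$ containing $u^2B$. Let $\fc$
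be the largest $B$-submodule of $\mm$. We first show that $p$ and $e$ determine
$B$ and $\fc$, and then that $B$ and $\fc$ determine $\mm$ up to a right
change.

\emph{The ring $B$.} If $k=1$, then $B=S$, the module $\fc$ is the conductor,
and (i) holds. Let $k\ge2$. Being finite over $K$, the ring $B$ is a sum of
local rings. The cyclic module $S/B\cong K/(u^{k-1})$ is indecomposable. So the
components split into two groups, with $S=S_0\oplus S'$ and $B=B_0\oplus S'$,
where $B_0$ is local.

Let $\nn$ be the ideal of elements of $S_0$ without constant terms. The algebra
$B_0+uS_0$ has codimension one in $S_0$ and lies in $\C+\nn$. So $S_0$ has at
most two components. If it has two, this algebra is the node $\C+\nn$. If it
has one, this algebra contains no element of order one and is the cusp
$\C+\nn^2$. As $\mm+u^2S=u(B+uS)$, we get the stated forms of $\ell$.

If $S_0$ has rank two over $K$, then $B_0=K+u^{k-1}S_0$, since both sides have
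codimension $k-1$. If the rank is greater, then $uS_0$ lies in $\C u$ plus the
square of the maximal ideal of the node or cusp. Hence $B_0$ contains
generators of that ideal. So $B_0$ is the node or cusp itself, and $k=2$.

\emph{The module $\fc$.} We claim that the part $\fc_0$ of $\fc$ in $S_0$ is
$u^2B_0$. In all cases $B_0$ is the ring of a plane curve. So $B_0/uB_0$ is a
complete intersection, and its socle lies in every non-zero ideal. The image of
$u^{k-1}S_0$ is an ideal of dimension at most one, because
$u^{k-1}(B_0+uS_0)\subset uB_0$. Hence it lies in the socle. If
$\fc_0\ne u^2B_0$, it follows that $u^kS_0\subset\fc_0$. Then $u^kS\subset\mm$,
contrary to the choice of $k$.

The largest ideal of $S_0$ in $u^2B_0$ is $u^{k+1}S_0$ in the case of rank two,
$u^2\nn$ for the node and $u^2\nn^2$ for the cusp. This gives the values of $e$
in (ii) and (iii). On $S'$ the module $\fc$ is the conductor and contains
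$u^2S'$, so no component of $S'$ is special. Thus $p$ and $e$ determine $B$ and
$\fc$.

\emph{The hyperplane $\mm$.} Let $k\ge1$ again, and write $\mm=\ker\lambda$
with $\lambda\in(uB/\fc)^*$. The right changes preserving $uB$ and $\fc$ act on
this dual space through an algebraic group of jets. The Euler field
$E=\sum p_j^{-1}t_j\,\partial/\partial t_j$ preserves $uB$ and $\fc$, by their
descriptions above. It is bijective on $uS$, so $E(uB)=uB$. For $b\in B$ the
field $bE$ also preserves both spaces, so $\lambda\circ bE$ is tangent to the
orbit of $\lambda$. Now
$$\lambda\circ bE=0\iff buB\subset\mm\iff ub\in\fc .$$
Hence the orbit has dimension $\dim uB/\fc$ and is open. A vector space contains
at most one open orbit, so $\mm$ is unique up to a right change.
\end{proof}

\section{Admissible multigerms of defect at most one}

\begin{lemma}\label{table}
Let $F$ be admissible, and suppose that one of the following holds:
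\begin{enumerate}
\item[\rm(a)] $p$ is large;
\item[\rm(b)] $p=(1,1)$, or $p=(1,1,1)$ and the tangent lines are not all equal;
\item[\rm(c)] $p=(1,2)$ or $(1,1,2)$ and the tangent lines are linearly
independent.
\end{enumerate}
Then $F$ is equivalent to exactly one entry in the table below. If instead
$p=(2,2)$ and the tangent lines coincide, then $F$ is equivalent to exactly one
of 2.2.1, 2.2.2.
\end{lemma}

{\small
\begin{center}
\begin{tabular}{l|c|l}
$p$ & $h$ & entries, with the value of $e_r$ in brackets\\ \hline
$(1^r)$ & 1 & 1.1.1, 3.1 $[0]$; 1.1.2 $[k-1]$; 3.2 $[1]$; 3.3 $[m]$; 3.4 $[m-1]$\\
$(1,2)$ & 3 & 1.2.9 $[2m-1]$; 1.2.8 $[2m+1]$\\
$(1,1,2)$ & 3 & 4.1.1 $[2m-1]$; 4.1.2 $[2m+1]$\\
$(1^n,2)$, $n\ge3$ & 2 & as in the previous row, and 4.1.3--4 $[2]$; 4.1.5 $[4]$\\
$(1^n,3)$, $n\ge3$ & 4 & 4.1.6 $[2]$; 4.1.8 with $k>0$, 4.1.9 $[4]$; 4.1.7 $[5]$;\\
 & & 4.1.8 with $k=0$, 4.1.10 $[7]$\\
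$(1,1,3)$ & 3 & as in the previous row, and 4.3.1--2 $[3]$; 4.3.3--4 $[6]$\\
$(1,4)$ & 4 & 1.5.5 $[3]$; 1.5.11 $[4]$; 1.5.1, 1.5.7 $[5]$; 1.5.2--3 $[6]$;\\
 & & 1.5.4, 1.5.6 $[7]$; 1.5.10 $[8]$; 1.5.8--9 $[9]$\\
$(1,1,4)$ & 6 & 4.3.5 $[3]$; 4.3.9--11 $[6]$; 4.3.6--8 $[7]$\\
$(1,5)$ & 8 & 1.6.3 $[4]$; 1.6.4--5 $[8]$; 1.6.1--2 $[9]$\\
$(2,3)$ & 4 & 2.2.3 $[2]$; 2.2.7--9 $[4]$; 2.2.4--6 $[5]$; 2.2.10--12 $[7]$\\
$(1,2,2)$ & 3 & 5.1 $[2m-1]$; 5.2--6 $[2m+1]$
\end{tabular}
\end{center}}

\begin{proof}
For $p=(2,2)$ with a common tangent, (II.2) gives $d=1$, and $\ell$ compares
the coefficients of $t_1^2$ and $t_2^2$. By Lemma~\ref{structure}, $e=(2,2)$ or
$(4,4)$. These are 2.2.1 and 2.2.2.

In case (a) we have $d\le1$ by Lemma~\ref{mult}, and in (b), (c) this is
immediate. Order the components so that the pair $(p_r,e_r)$ is
lexicographically largest. We claim that if $d=1$, then $\ell$ does not vanish
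on $t_r^h\C\{t_r\}$, with $h$ as in the table.
\begin{itemize}
\item Suppose that $a=p-(0,\dots,0,1)$ is large. The coefficient of
$t_r^{p_r-1}$ is one equation of $\mm$ in $t^aS/t^{2a}S$. By (I), $\ell$ cannot
give a second one. This yields $h=2p_r-2$ for $(1,1,4)$, $(1,5)$ and the two
rows with $n\ge3$.
\item For $(2,3)$ and $(1,2,2)$, condition (II) says that $\mm$ maps onto
$t^pS/t^cS$, with $c=(4,4)$ or $(3,3,3)$. In case (c), $\mm$ maps onto
$t^pS/t^cS$ with $c=p+(1^r)$. So $\ell$ does not vanish on $t^cS$.
\item In the other rows $h=p_r$, and the claim is that $\ell$ involves the last
component. For $(1^r)$ this follows from the ordering, and for $(1,4)$ from
$\ell(u)=0$. If it failed for $(1,1,3)$, then $\rho(2,2,2)=1$, and (II.1) would
give a function of order two on the last component.
\end{itemize}

Lemma~\ref{structure} now leaves the following possibilities: $d=0$; case (i)
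with $h\le e_r<2p_r$; case (ii) for the last component, if $h\le p_r+1$; case
(iii) for the last component and a regular one, if $h=p_r$. When $d=1$, each
remaining component has $p_j-1\le e_j<2p_j$. If $e_r=p_r$, at least one of them
has $e_j\ge p_j$, since $\ell(u)=0$.

The entries of the table are given by monomials, so their invariants can be
read off. Each has $d\le1$, and $e_r$ is as shown. For an axis, $e_j>0$ exactly
when the last component has a non-zero entry in the corresponding coordinate.
For the fixed cusp in parts 2.2 and 5, $e_j$ is $3$, $2$ or $1$ according as the
last component has a non-zero entry in the position of $t^3$, in that of $t^2$,
or in neither. Thus each possibility for $e$ occurs exactly once, up to
permutation, and Lemma~\ref{structure} completes the proof.
\end{proof}

\part{The remaining multigerms}

Seven configurations are not covered by Lemma~\ref{table}. We shall match them
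with the rest of the list as follows.
\begin{center}\small
\begin{tabular}{l|l|l|l}
$p$ & tangent lines & entries & proof\\ \hline
$(1,1,1)$ & all equal & 3.5 & below\\
$(1,2)$ & equal & 1.2.1--7 & Lemma~\ref{series}\\
$(1,3)$ & distinct & 1.3 & Lemma~\ref{series}\\
$(1,1,2)$ & coplanar, the first two distinct & 4.2, and 4.1.3 with $n=2$ & Lemma~\ref{series}\\
$(1,3)$ & equal & 1.4 & Lemma~\ref{tangent}\\
$(2,2)$ & distinct & 2.1 & Lemma~\ref{double}\\
$(1,1,2)$ & the first two equal & 4.4 & Lemma~\ref{double}
\end{tabular}
\end{center}
In the first row, (II.1) and \eqref{nak} give $\mm=\C u+u^2S$, which is 3.5.

\section{Coordinate axes and one singular component}

In this section $F$ has one singular component $C$, of multiplicity
$q\in\{2,3\}$ and with parameter $t$. We use coordinates $(u,y,\dots)$ in which
each regular component is the $u$-axis $L'$ or the $y$-axis $L$, and $u=t^q$ on
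$C$. Functions are identified with their restrictions to $C$, so that
$K=\C\{t^q\}$.

Let $\ii\subset\C\{t\}$ consist of the restrictions of the functions that vanish
on the regular components. Then $\mm$ is determined by $\ii$ and, if $L$ is
present, by the class of $y$ modulo $\ii$. For a subspace $M\subset\C\{t\}$ let
$v(M)$ be the set of orders of its non-zero elements. The set $v(\ii)$ is an
invariant.

We use two changes of the coordinate $u$. Both preserve the axes.

\smallskip\noindent{\bf Shift.} Let $g\in\ii$ have order $j>q$. Replacing $u$ by
$u+\mu g$ replaces $t$ by $t+\mu't^{j-q+1}+\cdots$, with $\mu'$ arbitrary. In a
given series of order $i$ we can thus cancel the term of degree $i+j-q$ and keep
the lower terms.

\smallskip\noindent{\bf Rescaling.} Let $f=a(u)t^\alpha+b(u)t^\beta$, where
$a,b$ are units and $\alpha\ne\beta$. Take $\tilde t=t\,(b/a)^{1/(\beta-\alpha)}$
and $\tilde u=\tilde t^{\,q}$. This preserves every module $t^jK$ and turns $f$
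into $\tilde t^{\,\alpha}+\tilde t^{\,\beta}$ times a unit of $K$.

\smallskip
We write $t^\infty=0$. The next lemma will show that $\beta$ is an invariant.
An \emph{exponent} of a space of series is the degree of any term of any of its
elements.

\begin{lemma}\label{forms}
Let a change of $t$ take subspaces $\fa,\fb\subset\C\{t\}$ to $\fa',\fb'$. If
$t^q\in\fa$ and $t^\alpha+t^\beta\in\fb$ with $\alpha<\beta<\infty$, then
$\beta+q$ is the sum of an exponent of $\fa'$ and an exponent of $\fb'$.
\end{lemma}

\begin{proof}
For $u=t^q$ and $f=t^\alpha+t^\beta$ we have
$q\,u\,df-\alpha f\,du=q(\beta-\alpha)t^{\beta+q-1}dt$. The order of this form
does not depend on the parameter. Expand it in the new one.
\end{proof}

\subsection{The three long series}

\begin{lemma}\label{series}
Suppose that either $q=3$ and $F=L\cup C$, or $q=2$ and $F=L'\cup L\cup C$ with
the tangent of $C$ in the plane of $L'$ and $L$. Suppose that $C$ is not tangent
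to $L$. Then $F$ is equivalent to exactly one multigerm in which $C$ has one of
the forms
$$\begin{array}{lll}
T_0=(t^q,0,f,t^\gamma), & \gamma\le\kappa, & \beta<\gamma,\ \ \beta\ne2\alpha-q;\\
T_1=(t^q,f,t^\gamma), & \gamma\le\kappa+q,\quad & \beta<\gamma,\ \ \beta\ne2\alpha;\\
T_2=(t^q,t^\gamma,f), & \gamma\le\kappa-q, & \beta\le\gamma,\ \ \beta\ne2\alpha-q.
\end{array}$$
Here $f=t^\alpha+t^\beta$, $\alpha<\beta$, $\alpha<\gamma<\infty$ and
$\beta\equiv\gamma\not\equiv\alpha\pmod q$. The value $\beta=\infty$ is also
allowed and is exempt from the conditions on $\beta$. For $q=3$ the numbers
$\alpha,\gamma$ are prime to $3$. We have $\alpha>q$, except that $\alpha=q=2$
is allowed in $T_1$. Finally, $\kappa=2\alpha$ if $q\nmid\alpha$, and
$\kappa=\alpha+\beta$ if $q\mid\alpha$.
\end{lemma}

\begin{proof}
\emph{The three forms.} Put $P=K\oplus tK$ for $q=2$ and $P=tK\oplus t^2K$ for
$q=3$, and let $I=\ii\cap P$. For $q=2$ we have $\ii=I$, and $I$ has no element
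of order two. For $q=3$ we have $\ii=uK\oplus I$, and we may take $y\in P$. As
$uy\in I$, the module $I$ has codimension at most one in $J=I+Ky$.

Let $f\in J$ have the least order $\alpha$, and take $f\in I$ if possible. Let
$Kt^\gamma$ be the intersection of $J$ with the summand of $P$ that does not
contain $t^\alpha$. Then $J=Kf\oplus Kt^\gamma$. By a rescaling we may assume
$f=t^\alpha+t^\beta$. There are three cases:
$$I=J,\qquad I=Kuf\oplus Kt^\gamma\quad(f\notin I),\qquad
I=Kf\oplus Kut^\gamma\quad(f\in I\ne J).$$
Modulo $I$ and up to a constant factor, $y$ equals $0$, $f$ or $t^\gamma$. This
gives $T_0$, $T_1$, $T_2$. If $t^\beta\in I$, we drop this term from $f$. This
gives the inequalities between $\beta$ and $\gamma$.

Such data come from a multigerm exactly when $\ii$ is closed under
multiplication by $y$ and by itself. Since $\ii$ contains all series of order
greater than $\gamma$, the only condition is $f^2\in\ii$ for $T_0,T_2$, and
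$uf^2\in\ii$ for $T_1$. Modulo $Kf$, and also modulo $uK$ if $q=3$,
$$f^2\equiv\begin{cases}
t^{2\alpha}-t^{3\beta-\alpha}&(q=3),\\
t^{2\alpha}-t^{2\beta}&(q=2,\ \alpha\text{ odd}),\\
t^{\alpha+\beta}-t^{3\beta-\alpha}&(q=2,\ \alpha\text{ even}).
\end{cases}$$
The right side has order $\kappa$, so the condition is the stated bound on
$\gamma$.

\emph{The type, $\alpha$ and $\gamma$ are invariants.} Let
$\jj=\ii+y\C\{y\}$. It consists of the restrictions of the functions that vanish
on $L'$ (at the origin, if $q=3$). In $T_0$ we have $\jj=\ii$. Otherwise the
order of $y$ is the least element of $v(\jj)\setminus v(\ii)$. This order and
$v(\ii)$ determine the type, $\alpha$ and $\gamma$. An equivalence can
interchange $L$ and $L'$ only if $C$ is tangent to neither. Then the type is
$T_1$, $\alpha=2$, and $v(\ii)$ still determines $\gamma$.

\emph{The excluded value of $\beta$.} If $\beta=2\alpha-q$ in $T_0$ or $T_2$, a
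shift by $f$ cancels $t^\beta$. If $\beta=2\alpha$ in $T_1$, replace $y$ by
$y-y^2$. Repeating the construction then gives a larger $\beta$. In these cases
$\kappa=2\alpha$, so the bound on $\gamma$ shows that the new $t^\beta$ lies in
$I$ and is dropped.

\emph{$\beta$ is an invariant.} Suppose that two equivalent normal forms have
$\beta<\beta'\le\infty$. Apply Lemma~\ref{forms} with $\fa=uK+I$, the
restrictions of the functions vanishing on $L$, and with $\fb=\jj$ for $T_1$ and
$\fb=\ii$ otherwise. (Interchanging $L$ and $L'$ only interchanges $\fa$ and
$\fb$.) We find that $\beta+q$ is a sum of two or more terms taken from
$q,\alpha,\beta',\gamma$, with $\gamma+q$ in place of $\gamma$ for $T_2$. All
four numbers are at least $q$, and the last two exceed $\beta$. So
$$\beta+q=iq+j\alpha .$$
Here $j\ne1$, since $\beta\not\equiv\alpha$. Also $j\ne0$: for $q=3$ because
$3\nmid\beta$, and for $q=2$ because the exponent taken from $\fb'$ must involve
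$\alpha$. Hence $j\ge2$. Moreover $q\nmid\alpha$, again since
$\beta\not\equiv\alpha$, and so $\kappa=2\alpha\equiv\beta\pmod q$.

For $T_0$ and $T_2$ the restrictions now give $\beta+q<2\alpha$, a
contradiction. For $T_1$ they give $\beta<2\alpha$, while $i\ge1$ because the
exponent taken from $\fa'$ must involve $q$. This is again a contradiction.
\end{proof}

The lemma also covers a pair $L'\cup C$ with $q=2$ and a common tangent. Adding
a line $L$ along a new axis gives a triple of type $T_0$, and two such pairs are
equivalent exactly when the triples are.

It remains to translate into the numbering of the list. In $T_0$ and $T_1$ the
coordinate $t^\gamma$ is redundant when $\gamma$ equals its upper bound, and the
list then omits it. In part 1.3 the first two coordinates are interchanged. In
each cell below, the entries with $\beta=\infty$ precede the semicolon.
\begin{center}\small
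\begin{tabular}{l|c|l|l|l}
 & part & $T_0$ & $T_1$ & $T_2$\\ \hline
$q=3$, $\alpha\equiv1$ & 1.3 & 9, 15; 16, 17 & 1, 2; 3, 4 & 10; 11\\
$q=3$, $\alpha\equiv2$ & 1.3 & 12, 18; 19, 20 & 5, 6; 7, 8 & 14; 13\\
$q=2$, $\alpha$ odd & 4.2 & 4, 10; 7, 9 & 11, 14; 12, 13 & 6; 5, 8\\
$q=2$, $\alpha>2$ even & 4.2 & 15; 17, 19 & 20; 21, 22 & 16; 18\\
$q=2$, $\alpha=2$, $\gamma>3$ & 4.2 & & 1; 2, 3 & \\
pairs, $\alpha$ odd & 1.2 & 1, 3; 2, 4 & & \\
pairs, $\alpha$ even & 1.2 & 6; 5, 7 & &
\end{tabular}
\end{center}
The one remaining form, $T_1$ with $\alpha=2$ and $\gamma=3$, is 4.1.3 with
$n=2$.

\subsection{A line tangent to a component of multiplicity three}

\begin{lemma}\label{tangent}
An admissible pair with $p=(1,3)$ and a common tangent is equivalent to exactly
one of 1.4.1--1.4.23.
\end{lemma}

\begin{proof}
Here $F=L'\cup C$. Let $f\in\ii$ have the least order $\alpha$; then
$\alpha\ge4$. If $\alpha\ge6$, then (II.3) and \eqref{nak} give
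$\mm=\C u+u^2S$, which is 1.4.23.

Let $\alpha=4$ or $5$. The products $u^if^j$ with $j\ge1$ realize all orders
above $\alpha$, except $2\alpha-3$ and the multiples of $3$ below $3\alpha$. So
$v(\ii)$ is determined by $\alpha$, by the least multiple $\gamma$ of $3$ that
it contains, and by whether it contains $2\alpha-3$.

(a) Let $2\alpha-3\in v(\ii)$, and let $g\in\ii$ have this order. The product
$fg$ shows that $\gamma\le3\alpha-3$, so $\ii$ contains all series of order
above $3\alpha-6$. We may take $g=t^{2\alpha-3}+ct^{3\alpha-6}$, and a shift by
$f$ removes $c$. Next we may take $f=t^4+bt^6$ or $f=t^5+at^6+bt^9$. A shift by
$g$ removes $b$ and changes $g$ only in degrees above $3\alpha-6$. Scaling $t$,
we reach
$$(t^3,\ t^\alpha+t^\beta,\ t^{2\alpha-3},\ t^\gamma),\qquad
6\le\gamma\le3\alpha-3,$$
where $\beta=\infty$, or $\alpha=5$ and $\beta=6<\gamma$. These are 1.4.2--3,
1.4.10--12 and 1.4.14--15.

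(b) Let $\alpha=5$, $\gamma=6$ and $7\notin v(\ii)$. Then $\ii$ is spanned by
$f=t^5+ct^7$, $t^6+c't^7$ and $t^8\C\{t\}$. A shift by $f$ removes $c$, and
scaling makes $c'$ equal to $0$ or $1$. These are 1.4.8 and 1.4.9. They differ,
because only the second has a function of order $7$ on $C$.

(c) In the remaining cases $2\alpha-3\notin v(\ii)$ and $\gamma>2\alpha-3$. By
subtracting an element of $Kuf+Kf^2$, we can clear a series of all terms whose
degree is prime to $3$ and exceeds $2\alpha-3$. Cancel the term $t^{2\alpha-3}$
of $f$ by a shift by $f$, then clear $f$ and rescale. This gives
$f=t^\alpha+t^\beta$ with $3\mid\beta$ or $\beta=\infty$. Clearing an element of
order $\gamma$ shows that $t^\gamma\in\ii$. So $\ii=Kf+Kf^2+Kt^\gamma$, and we
drop $t^\beta$ if $\beta\ge\gamma$. If $\beta=3\alpha-3$, we shift by $f^2$ and
repeat; then $\beta$ increases and the term is dropped. We reach
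$$(t^3,\ t^\alpha+t^\beta,\ t^\gamma),\qquad6\le\gamma\le3\alpha,$$
where $\beta=\infty$ or $6\le\beta<\min(\gamma,3\alpha-3)$. These are the other
thirteen entries of part 1.4.

In (a) and (c) the list omits $t^\gamma$ when $\gamma$ is maximal, since it is
then redundant. Each form has the indicated set $v(\ii)$, because the $K$-module
spanned by $f,t^{2\alpha-3},t^\gamma$ in (a), or by $f,f^2,t^\gamma$ in (c), is
closed under multiplication. In (a) this holds since $2\alpha>3\alpha-6$. In (c)
it follows from $(f-t^\beta)^3=u^\alpha$.

Finally, suppose that two equivalent forms have $\beta<\beta'$. Apply
Lemma~\ref{forms} with $\fa=uK+\ii$ and $\fb=\ii$. As before, $\beta'$ and
$\gamma$ are too big to occur in the sum. In (c) we get $\beta+3=3i+j\alpha$
with $j\ge1$. Then $3\mid j$, contrary to $\beta+3<3\alpha$. In (a) we get $9$
as a sum of numbers $3$, $5$, $7$, not all equal to $3$, which is impossible.
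\end{proof}

\section{Unions of two curves of multiplicity two}

\begin{lemma}\label{double}
Let $F$ be admissible. If $p=(2,2)$ and the tangents are distinct, then $F$ is
equivalent to exactly one entry of part 2.1. If $p=(1,1,2)$ and the regular
components are tangent, then $F$ is equivalent to exactly one entry of part 4.4.
\end{lemma}

\begin{proof}
Write $F=Y_1\cup Y_2$, where $Y_2$ is the last component. A component of
multiplicity two is equivalent to $(t^2,t^{2m+1})$ for a unique $m$, because its
ring is a $\C\{t^2\}$-module containing $1$.

For $p=(1,1,2)$, condition (II.1) gives
$t^{(2,2,2)}S\subset\mm+t^{(3,3,3)}S$. By \eqref{nak}, $Y_1$ is the pair
$(t_1,0),(t_2,t_2^2)$. Also, some function has order two on $Y_2$ and order at
least $(3,3)$ on $Y_1$. Subtracting an element of $\mm^2$, we get a function $z$
of order two on $Y_2$ that vanishes on $Y_1$.

In both cases, then, each $Y_i$ is a plane curve $y^2=x^j$ with $j\ge3$. Let
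$\OO_i$ be its ring, and let $Q$ be the ring of the scheme $Y_1\cap Y_2$. Then
$\C+\mm=\OO_1\times_Q\OO_2$. So we must classify the pairs of surjections
$\OO_i\to Q$.

If $\dim Q=1$, there is one possibility: 2.1.6 or 4.4.1.

If $\dim Q=2$, each surjection is a non-zero vector in the plane of $Y_i$. The
flows of $2x\partial_x+jy\partial_y$ and $2y\partial_x+jx^{j-1}\partial_y$
preserve $y^2=x^j$. They show that there are just two classes of such vectors:
those along the tangent line of the curve, and the others. For $p=(2,2)$ the
vector cannot lie along both tangent lines. It lies along that of $Y_2$ in
2.1.3, along that of $Y_1$ in 2.1.4, and along neither in 2.1.5. The first two
are equivalent exactly when $m=n$. For $p=(1,1,2)$ the function $z$ shows that
$\dim Q\le2$ and that the vector does not lie along the tangent of $Y_2$. This
leaves 4.4.2 and 4.4.3.

Let $\dim Q\ge3$, so that $p=(2,2)$. Take a generic linear function $x$
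vanishing on the tangent of $Y_2$, and a generic $y$ vanishing on that of $Y_1$.
Then $(x,y)$ embeds each $Y_i$ in the plane, and the equations of the images
have $2$-jets $y^2$ and $x^2$. By Nakayama's lemma they generate the ideal
$(x^2,y^2)$. So $Q$ is $\C[x,y]/(x^2,y^2)$ or its quotient by $xy$.

On $Y_1$ write $x=s^2$ and $y=x^2\varphi(x)+\psi(x)s^{2m+1}$, with $\psi$ a
unit. Replace $s$ by $s\psi^{1/(2m+1)}$. Now $s^2$ and $s^{2m+1}$ map to
non-zero multiples of $x$ and $y$ in $Q$. In the same way, $t^{2n+1}$ and $t^2$
on $Y_2$ map to non-zero multiples of $x$ and $y$. Since $(2m+1)(2n+1)\ne4$, we
can scale $s$ and $t$ so that the multiples agree. Thus $m$, $n$ and $\dim Q$
determine $F$. Dimension four is realized by 2.1.1. Dimension three is realized
by 2.1.2, whose third coordinate is $0$ on $Y_1$ and $xy$ on $Y_2$.
\end{proof}

\section{Proof of the theorem}

A stably simple multigerm is admissible by
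Lemmas~\ref{dictionary}--\ref{second}. The cases of Lemma~\ref{table} and the
seven cases of Part~II are exhaustive and mutually exclusive, and they are
preserved by equivalence. Together they account for every entry of the list.
So each admissible multigerm is equivalent to exactly one entry, and no two
entries are equivalent.

Conversely, every entry is admissible. The hypothesis of (II.1) holds only for
3.5 and parts 4.4 and 5, that of (II.2) only for part 2.2, and that of (II.3)
only for 1.4.23. There $\rho(c)$ equals $4$, $3$ and $5$ respectively, as
required. Condition (I) concerns only the entries of Lemma~\ref{table}. For
$a=p$ it says that $d\le1$. For $a=p-(0,\dots,0,1)$ it is the condition on $h$
used there. The only other large $a\le p$ is $(1^{n+1})$ for $p=(1^n,3)$, where
(I) holds because the regular components form $G_n$.

Finally, let $F$ be admissible, in a space of any dimension. Under a small
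perturbation $p$ and $\codim\mm$ do not grow, and the finitely many numbers
$\rho$ that occur in (I) and (II) do not drop. So all nearby multigerms are
admissible, and their conductors are bounded. Only finitely many entries have
$r$ components and a bounded conductor. By Lemma~\ref{dictionary}(a), a
neighbourhood of $F$ meets finitely many $A$-orbits. Hence $F$ is stably
simple. \qed

\end{document}
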